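\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cG}{{\cal G}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf Pr}}
\newcommand{\whp}{{\bf whp}}
\newcommand{\bE}{\overline{E}}

\begin{document}

\title{Why do linearly many random edges make a dense graph Hamiltonian?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bohman, Frieze and Martin showed that an $n$-vertex graph of minimum degree at
least $dn$ becomes Hamiltonian with high probability when
$(30\ln d^{-1}+13)n$ random edges are added, and that this order of magnitude
is best possible. We give a short self-contained proof, in which
$(4\ln d^{-1}+8)n$ edges suffice. It follows a single growing path and
consists of a coupon collector estimate and one union bound. P\'osa's lemma,
expansion and connectivity play no part.
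\end{abstract}

\section{Introduction}

The classical random graph on $n$ vertices needs about $\frac12 n\ln n$ edges
before it has a Hamilton cycle \cite{KS}, while a minimum degree condition
forces such a cycle only when it reaches $n/2$ \cite{Dirac}. Bohman, Frieze and
Martin \cite{BFM} found that much less of each is needed when the two are
combined: any linear minimum degree will do, together with linearly many random
edges. Our purpose is to give a simpler proof of this fact.

Write $\cG(n,d)$ for the family of graphs on $[n]$ whose degrees are all at
least $dn$, and put $\theta=\ln d^{-1}$. Given $H\in\cG(n,d)$, let $\bE$ be its
set of non-edges, let $R$ be a uniformly random $m$-element subset of $\bE$,
and let $G=H+R$. We are interested in when $G$ is Hamiltonian
\whp.\footnote{That is, with probability tending to $1$ as $n\to\infty$.}

\begin{theorem}\label{main}
Fix $0<d\le 1/2$.
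\begin{description}
\item[(a)] If $m\ge(4\theta+8)n$ then, for every $H\in\cG(n,d)$, the graph $G$
is Hamiltonian \whp.
\item[(b)] If $d\le1/10$ and $m<\theta n/3$ then, for a suitable
$H\in\cG(n,d)$, the graph $G$ is non-Hamiltonian \whp.
\end{description}
\end{theorem}

This is the main theorem of \cite{BFM}, with $4\theta+8$ in place of
$30\theta+13$. That paper also has results on graphs with small independence
number and on digraphs, which we do not discuss.

The proof of (a) in \cite{BFM} spends one batch of random edges on making the
graph connected and expanding. P\'osa's lemma \cite{Posa}, applied at both ends
of a longest path, then supplies many useful non-edges, and a second batch is
used to hit them. Ma and Yan \cite{MY} refined this scheme to show that
$(\frac12+o(1))\theta n$ edges suffice when $d\to0$. Hahn-Klimroth, Maesaka,
Mogge, Mohr and Parczyk \cite{HMMMP} had earlier obtained $(3+o(1))\theta n$ by
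absorbing vertices into a long path provided by a theorem of Frieze
\cite{Frieze}. Both bounds are better than ours for small $d$. One can also
show that $C(d)n$ edges suffice by applying the deterministic criteria of
Krivelevich, Kwan and Sudakov \cite{KKS} or McDiarmid and Yolov \cite{MDY}.
These ask for an edge between any two disjoint sets of prescribed sizes, no
larger than the minimum degree. In the worst case that takes $\Omega(n/d)$
random edges, so the logarithmic dependence on $d$ is lost.

We start instead from the algorithm of Angluin and Valiant \cite{AV} for random
graphs, in the form presented by Mitzenmacher and Upfal
\cite[Section 5.6.2]{MU}. It repeatedly extends or rotates a path along a fresh
random edge at its end, and occasionally reverses it. The new end is uniformly
distributed, so covering the vertices is a coupon collector problem. These
ideas are theirs. Their analysis needs order $\ln n$ random edges at every
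vertex, so that none runs out, whereas here a constant fraction of the vertices
may have none at all. What we add is the use of $H$ to step away from a vertex
that has run out, and to collect the last $dn$ coupons quickly. The procedure
can then be stopped only by $dn$ exhausted vertices, and a short count
(Lemma \ref{count}) shows that this is unlikely.

Theorem \ref{main} is proved in the next section. The argument for (b) is that
of \cite{BFM} and is included for completeness.

\section{The worst case}

(a) Let $k=\lceil dn\rceil$, so that each vertex has at least $k$ neighbours in
$H$.

Choose $a_1,b_1,\dots,a_m,b_m$ independently and uniformly from $[n]$. Form $R$
by taking those pairs $\{a_i,b_i\}$ that lie in $\bE$ and adding further random
members of $\bE$ until there are $m$. By symmetry $R$ has the required
distribution, and each $b_i$ is equal or adjacent to $a_i$ in $G$. We reveal
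all the $a_i$ now, and think of $b_i$ as written on a sealed \emph{ticket} kept
at the vertex $a_i$. A vertex is \emph{empty} if it has no sealed ticket left.

The \emph{head} of a path $P=v_1\cdots v_\ell$ is $v_\ell$. For $y\in[n]$ define
\[
P*y=\begin{cases}
v_1\cdots v_\ell\,y & \text{if } y\notin P,\\
v_1\cdots v_j\,v_\ell v_{\ell-1}\cdots v_{j+1} & \text{if } y=v_j,\ j<\ell,\\
v_\ell v_{\ell-1}\cdots v_1 & \text{if } y=v_\ell.
\end{cases}
\]
If $P$ is a path of $G$ and $y$ is equal or adjacent to its head, then $P*y$ is
a path of $G$ containing all the vertices of $P$. The new heads in the three
cases are $y$, $v_{j+1}$ and $v_1$. Hence
\begin{equation}\label{perm}
\text{the map taking $y$ to the head of $P*y$ is a permutation of $[n]$.}
\end{equation}

Start with $P$ equal to a single vertex and proceed in rounds. Before each
round, if at least $k$ vertices are empty, we stop and \emph{fail}. Otherwise
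round $t$ runs as follows, with all choices made by some fixed rule.

\begin{description}
\item[Step 1.] If the head is empty, replace $P$ by $P*y$, where $y$ is an
$H$-neighbour of the head such that the head of $P*y$ is not empty. This is
possible because, by (\ref{perm}), the neighbours give at least $k$ different
heads.
\item[Step 2.] Open a ticket at the head, read its value $b_i$, and replace $P$
by $P*b_i$. Call the new head $z_t$.
\item[Step 3.] If $z_t$ has an $H$-neighbour outside $P$, append one to $P$. If
instead $P$ covers $[n]$ and its ends are adjacent in $H$, stop with a Hamilton
cycle.
\end{description}

Each round opens one ticket, so the procedure terminates, and we need only show
that it is unlikely to fail.

Given everything revealed before it is opened, a ticket has a uniform value. By
(\ref{perm}), $z_t$ is then uniform too. If we continue the sequence with
independent uniform vertices after the procedure stops, it follows that
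$z_1,z_2,\dots$ \emph{are independent and uniform on $[n]$, and independent of}
$a_1,\dots,a_m$. Let $T=\lfloor(\theta+2)n\rfloor$.

\begin{lemma}\label{time}
{\bf Whp} there are at most $T$ rounds.
\end{lemma}

\begin{proof}
Suppose round $t$ begins with exactly $u$ vertices outside $P$. We claim that,
whatever happened earlier, it lengthens $P$ or finds a Hamilton cycle with
probability at least $p_u=\max\{u,k\}/n$. We may assume that Step 1 does not
lengthen $P$, and we consider the path at the end of that step.

If $u\ge1$, fix a vertex $w\notin P$. Step 2 lengthens $P$ when $z_t$ is one of
the $u$ outside vertices, and failing that, Step 3 does so when $z_t$ is an
$H$-neighbour of $w$. If $u=0$, let $w$ be the first vertex of $P$. When $z_t$
is an $H$-neighbour of $w$ we have $z_t\ne w$, so $w$ is still the first vertex
after Step 2, and Step 3 closes the cycle. This proves the claim.

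The number of rounds is therefore stochastically dominated by a sum $Y$ of
independent geometric variables with success probabilities $p_0,\dots,p_{n-1}$.
We have
\[
\E(Y)=\frac{(k+1)n}{k}+\sum_{u=k+1}^{n-1}\frac nu\le(\theta+1)n+d^{-1},
\qquad
{\bf Var}(Y)\le\sum_{u=0}^{n-1}p_u^{-2}\le d^{-2}n,
\]
and Chebyshev's inequality gives $Y\le T$ \whp.
\end{proof}

For $S\subseteq[n]$ let
\[
X_S=|\{i\le m: a_i\in S\}|,\qquad Z_S=|\{t\le T: z_t\in S\}|.
\]

\begin{lemma}\label{count}
If the procedure fails after at most $T$ rounds, then $X_S\le Z_S+k$ for some
set $S$ of size $k$.
\end{lemma}

\begin{proof}
If it fails before the first round, any $k$ empty vertices have $X_S=0$.
Otherwise, since a round empties at most one vertex, the set $S$ of vertices
that are empty at the end has size exactly $k$. All $X_S$ tickets kept in $S$
have been opened, in different rounds.

Each of these rounds began with the head in $S$. Indeed, either the ticket was
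opened at that very vertex, or that vertex was already empty. Now the head at
the beginning of round $t$ is either $z_{t-1}$ or a vertex that has just joined
the path. It lies in $S$ at most $Z_S$ times in the first way, and at most $k$
times in the second, because a vertex joins the path only once.
\end{proof}

For a fixed set $S$ of size $k$, the variables $X_S$ and $Z_S$ are independent
binomials with parameters $(m,k/n)$ and $(T,k/n)$. By Markov's inequality and
$m\ge(4\theta+8)n$,
\[
\Prob(X_S\le Z_S+k)\le 2^k\,\E\bigl(2^{Z_S-X_S}\bigr)
=2^k\Bigl(1+\frac kn\Bigr)^{T}\Bigl(1-\frac k{2n}\Bigr)^{m}
\le 2^ke^{-(\theta+2)k}.
\]
There are $\binom nk\le(en/k)^k\le e^{(\theta+1)k}$ sets $S$, so the conclusion
of Lemma \ref{count} holds with probability at most $(2/e)^k=o(1)$. Together
with Lemma \ref{time}, this shows that \whp\ the procedure does not fail, and
(a) follows.\hfill$\Box$

\begin{remark}
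The constant $d$ may be replaced by any $d=d(n)\le 1/2$ with $dn\to\infty$.
Only the estimates in Lemma \ref{time} need another look. They give
$\E(Y)\le(\theta+1+1/k)n$ and ${\bf Var}(Y)\le\sum_u p_u^{-2}\le3n^2/k$, so the
procedure fails with probability $O(1/k)$.
\end{remark}

\noindent
(b) Let $H$ be the complete bipartite graph with parts $A$ and $B$ of sizes
$k=\lceil dn\rceil$ and $b=n-k$. Let $I$ consist of the vertices of $B$ that
meet no edge of $R$. On a Hamilton cycle of $G$ each vertex of $I$ would be
followed by a vertex of $A$, so it is enough to show that $|I|>k$ \whp.

Put $M=|\bE|\ge\binom b2$ and $q=e^{-mb/M}$. For $j=1,2$, any $j$ given
vertices of $B$ meet $jb+O(1)$ members of $\bE$. As $m=O(n)$, they all lie in
$I$ with probability
\[
\prod_{i=0}^{m-1}\Bigl(1-\frac{jb+O(1)}{M-i}\Bigr)=(1+o(1))\,q^j .
\]
Since $d\le1/10$ and $m<\theta n/3$, for large $n$ we have
\[
\frac{mb}{M}\le\frac{2m}{b-1}\le\Bigl(\frac{20}{27}+o(1)\Bigr)\theta
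\le\frac{3\theta}4,
\qquad\text{and so}\qquad
bq\ge(0.9n-1)\,d^{3/4}\ge1.5\,dn.
\]
Thus $\E(|I|)\sim bq\to\infty$ and $\E(|I|(|I|-1))\sim(bq)^2$. By Chebyshev's
inequality, $|I|=(1+o(1))bq>k$ \whp.\hfill$\Box$

\end{document}
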